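\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\qa}{\overset{\scriptscriptstyle\mathrm{q.a.}}{\curvearrowright}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\newcommand{\trichotomy}{Every cobounded quasi-action $G\qa X$ on a proper non-elementary hyperbolic space is quasi-conjugate to a cocompact isometric action on one of the following:
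\begin{enumerate}
\item a simply connected homogeneous negatively curved manifold of dimension at least two;
\item a pure millefeuille space;
\item a connected locally finite graph, on which $G$ acts by automorphisms.
\end{enumerate}
If $G$ fixes no point of $\partial X$, the space can be taken to be either a rank one symmetric space of non-compact type or a graph as in \textup{(3)}.}

\newcommand{\raythm}{Let $G$ be a finitely generated group containing a quasi-geodesic ray that is at finite Hausdorff distance from each of its left translates. Then the centre of $G$ is infinite.}

\title[Quasi-actions and $\bbZ$-by-hyperbolic groups]{Short proofs of rigidity for quasi-actions on hyperbolic spaces and for $\bbZ$-by-hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of two theorems of Margolis: the classification of cobounded quasi-actions on proper non-elementary hyperbolic spaces, and the quasi-isometric rigidity of $\bbZ$-by-hyperbolic groups. For the first, we show that finite intersections of conjugates of a single ball define a locally precompact group topology. For the second, we show by counting that a finitely generated group which coarsely preserves a quasi-geodesic ray has infinite centre. This makes the second theorem independent of the first, and of the theory of locally compact groups.
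\end{abstract}
\maketitle

\section{Introduction}
Normal subgroups are in general invisible to quasi-isometries, so it is of interest to know when they can be recovered from the geometry of a group. Call a finitely generated group \emph{$\bbZ$-by-hyperbolic} if it has an infinite cyclic normal subgroup with non-elementary hyperbolic quotient. Margolis \cite{margolis} proved the following.

\begin{thmAlph}[Corollary \ref{cor:zbyhyp}]\label{A}
The class of $\bbZ$-by-hyperbolic groups is closed under quasi-isometry of finitely generated groups.
\end{thmAlph}

Earlier, Kapovich--Leeb \cite{KaL} and Rieffel \cite{rieffel} had treated cocompact Fuchsian quotients, Kleiner--Leeb \cite{KlL} uniform lattices, and Mosher--Sageev--Whyte \cite{MSW} free groups. Margolis deduces Theorem \ref{A} from his classification of quasi-actions on hyperbolic spaces, which we now state. Definitions are given in Sections \ref{sec:prelim} and \ref{sec:hyp}.

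\begin{thmAlph}[Theorem \ref{thm:trichotomy}]\label{B}
\trichotomy
\end{thmAlph}

This article gives simpler proofs of both theorems. The two proofs share only the elementary lemmas of Section \ref{sec:prelim}, and no result of \cite{margolis} is assumed.

\subsection*{Topological completions}
A subset of $G$ is \emph{bounded} for a quasi-action $G\qa X$ if its quasi-orbits are bounded. The following notion from \cite{margolis} links quasi-actions to locally compact groups.

\begin{defn*}
A \emph{topological completion} of $G\qa X$ is a homomorphism $\rho$ from $G$ onto a dense subgroup of a locally compact group $\hat G$, such that the bounded subsets of $G$ are exactly those with relatively compact image.
\end{defn*}

The main step towards Theorem \ref{B} is to construct such a completion. In \cite[\S 4.4]{margolis} this is done, for the larger class of tame spaces, by developing Whyte's theory of coarse convergence: one adjoins coarse limits of quasi-isometries, and then builds and analyses a topology on the enlarged group. Another route, going back to Furman \cite{furman}, works with homeomorphisms of $\partial X$; see \cite{CD,mj} for related arguments and \cite{DN} for a recent instance with a fixed boundary point.

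We instead write down a topology on $G$ itself. There is a bounded set $V\subseteq G$ such that \emph{the finite intersections of conjugates of $V$ form a base of identity neighbourhoods}. The only axiom that needs proof comes down to an inequality for the Gromov products of three points (Lemma \ref{lem:tripod}), and $\hat G$ is then the usual completion of a topological group. There are no limits of quasi-isometries, no Arzel\`a--Ascoli arguments and no boundary metrics. When $V$ is a commensurated subgroup, this recipe gives the Schlichting completion \cite{schlichting}. Similar completions occur as good models of approximate subgroups; see \cite{machado}.

To identify $\hat G$ when it fixes no boundary point, we need only the theorems of van Dantzig and Gleason--Yamabe, together with basic Lie theory. When $\hat G$ does fix a boundary point we quote, as \cite{margolis} does, the description of such locally compact groups by Caprace--Cornulier--Monod--Tessera \cite{CCMT}.

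\subsection*{Coarsely invariant rays}
A $\bbZ$-by-hyperbolic group is quasi-isometric to $\bbR\times Q$ with $Q$ hyperbolic \cite{gersten,NR}, and any group quasi-isometric to $\bbR\times Q$ quasi-acts on $Q$ \cite{KKL}. Both our proof of Theorem \ref{A} and the original one start here. The original proof then applies Theorem \ref{B}. It excludes the unwanted cases using a result of Cornulier on millefeuille spaces, the theorems of \cite{MSW}, and growth estimates in Lie groups extending those of \cite{KlL}. This yields a commensurated cyclic subgroup, which is promoted to a normal one by studying fibre distortion. We replace all of these steps with the following statement, whose proof uses only the pigeonhole principle.

\begin{thmAlph}[Theorem \ref{thm:ray}]\label{C}
\raythm
\end{thmAlph}

The resulting argument treats all $Q$ at once, including symmetric spaces and trees. We do not revisit the further results of \cite{margolis} on products and on extensions by $\bbZ^n$ for $n\geq2$.

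\subsection*{Outline}
Section \ref{sec:prelim} contains a Milnor--Schwarz lemma and the lemma on three points. We construct completions in Section \ref{sec:completion} and deduce Theorem \ref{B} in Section \ref{sec:hyp}. Section \ref{sec:cent}, which can be read directly after Section \ref{sec:prelim}, proves Theorems \ref{C} and \ref{A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-actions and bounded sets}
A \emph{quasi-action} $G\qa X$ assigns to each $g\in G$ a $(K,A)$-quasi-isometry $x\mapsto g\cdot x$ of $X$, for fixed $K$ and $A$, so that
\[d(g\cdot(h\cdot x),gh\cdot x)\leq A\quad\text{and}\quad d(1\cdot x,x)\leq A\]
for all $g,h\in G$ and $x\in X$. Fix a basepoint $o\in X$. The quasi-action is \emph{cobounded} if $G\cdot o$ is coarsely dense, and $T\subseteq G$ is \emph{bounded} if $T\cdot o$ is bounded. A \emph{quasi-conjugacy} between two quasi-actions of $G$ is a quasi-isometry $f$ with $\sup_{g,x}d(f(g\cdot x),g\cdot f(x))<\infty$. Being quasi-conjugate is an equivalence relation.

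Generating sets may be infinite, but are always symmetric and contain $1$. Thus $S^n$ is the ball of radius $n$ about $1$ in the word metric $d_S$. The next lemma is the usual Milnor--Schwarz argument; compare \cite[Theorem 4.C.5]{CdlH} and \cite[\S 2.1]{margolis}.

\begin{lem}\label{lem:MS}
Let $G\qa X$ be a cobounded quasi-action on a geodesic space. Then $G$ has a bounded generating set $S$ such that:
\begin{enumerate}
\item $g\mapsto g\cdot o$ is a quasi-conjugacy from the left action on $(G,d_S)$ to $G\qa X$;
\item if $X$ is proper, each bounded subset of $G$ is covered by finitely many left translates of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Applying $g^{-1}$ to the points $g\cdot o$ and $h\cdot o$, we find a constant $C$ such that
\begin{equation}\label{eq:MS}
C^{-1}d(g\cdot o,h\cdot o)-C\leq d(o,g^{-1}h\cdot o)\leq C\,d(g\cdot o,h\cdot o)+C
\end{equation}
for all $g,h\in G$. Choose $r$ so that $G\cdot o$ is $r$-dense, and set
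\[S=\{g^{-1}h\mid d(g\cdot o,h\cdot o)\leq 2r+1\}.\]
This set is bounded by the upper estimate in \eqref{eq:MS}. Cut a geodesic from $g\cdot o$ to $h\cdot o$ into pieces of length at most one, and approximate the division points by points of $G\cdot o$. This shows that $S$ generates $G$ and that $d_S(g,h)\leq d(g\cdot o,h\cdot o)+1$. Since $S$ is bounded, the lower estimate in \eqref{eq:MS} shows that $g\mapsto g\cdot o$ is Lipschitz. This map is also coarsely onto and coarsely equivariant, which proves (1).

If $X$ is proper and $T$ is bounded, cover $T\cdot o$ by finitely many sets of diameter at most one. Whenever $g\cdot o$ and $h\cdot o$ lie in the same set we have $h\in gS$, which proves (2).
\end{proof}

By (1), the bounded sets are the subsets of the balls $S^n$. In particular, a product of two bounded sets is bounded.

\begin{cor}\label{cor:bounded}
Two cobounded quasi-actions of $G$ on geodesic spaces that have the same bounded sets are quasi-conjugate.
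\end{cor}
\begin{proof}
If $S$ and $S'$ are the generating sets given by Lemma \ref{lem:MS}, each lies in a power of the other. Hence the identity $(G,d_S)\to(G,d_{S'})$ is bi-Lipschitz.
\end{proof}

\subsection{Hyperbolic Cayley graphs}
Write $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. A space is \emph{hyperbolic} if it is geodesic and there is a $\delta\geq0$ such that
\begin{equation}\label{eq:hyp}
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta
\end{equation}
for all $w,x,y,z$. It is \emph{non-elementary} if its Gromov boundary, defined using sequences, has at least three points. Hyperbolicity and the boundary are preserved by quasi-isometries of geodesic spaces, whether or not these are proper.

The next lemma says that an isometry which moves the ends of a long tripod by a moderate amount moves its centre by a uniformly bounded amount. It is a finite version of the familiar property called nontranslatability in \cite{KKL} and tameness in \cite{whyte,margolis}.

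\begin{lem}\label{lem:tripod}
Suppose $\Cay(G,S)$ is hyperbolic and $N\subseteq G$ has at least three limit points in its boundary. Then there is an integer $B\geq2$ such that for every $n$, some three-element set $F\subseteq N$ satisfies
\[\bigcap_{f\in F}fS^nf^{-1}\subseteq S^B.\]
In particular, the centraliser of $N$ is contained in $S^B$.
\end{lem}
\begin{proof}
The three limit points give a constant $D$ and triples of distinct elements $f_1,f_2,f_3\in N$, all arbitrarily far from $1$, with $(f_i|f_j)_1\leq D$ for $i\neq j$. Given $n$, let $F$ be such a triple with $d_S(1,f_i)>n+D+2\delta$ for each $i$.

Let $g$ lie in the intersection, so that $d_S(f_i,gf_i)\leq n$ for each $i$. Then $(f_i|gf_i)_1>D+2\delta$. Applying \eqref{eq:hyp} twice along the chain $f_i,gf_i,gf_j,f_j$ gives $(gf_i|gf_j)_1\leq D+2\delta$ for $i\neq j$. By \eqref{eq:hyp} again, at most one index $i$ has $(g|gf_i)_1>D+3\delta$. Likewise, since $(gf_i|gf_j)_g\leq D$, at most one index has $(1|gf_i)_g>D+\delta$. For an index of neither kind,
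\[d_S(1,g)=(g|gf_i)_1+(1|gf_i)_g\leq 2D+4\delta,\]
and this bound does not depend on $n$.

Finally, an element centralising $N$ lies in some $S^n$, and hence in $fS^nf^{-1}$ for all $f\in N$.
\end{proof}

\section{Topological completions}\label{sec:completion}
A subset of a topological group is \emph{precompact} if it is covered by finitely many left translates of any given identity neighbourhood. We use the following classical fact, in which $\hat G$ is the completion of the Hausdorff quotient of $G$.

\begin{thm}[Weil \cite{weil}; see also \cite{CL}]\label{thm:weil}
Let $G$ be a topological group, not necessarily Hausdorff, with a precompact identity neighbourhood. Then $G/\overline{\{1\}}$ is a dense topological subgroup of a locally compact Hausdorff group $\hat G$. A subset of $G$ is precompact if and only if its image in $\hat G$ is relatively compact.
\end{thm}

\begin{thm}\label{thm:completion}
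A cobounded quasi-action $G\qa X$ on a proper non-elementary hyperbolic space has a topological completion.
\end{thm}
\begin{proof}
Take $S$ from Lemma \ref{lem:MS}, so that $\Cay(G,S)$ is non-elementary hyperbolic. Take $B$ from Lemma \ref{lem:tripod} with $N=G$, and put $V=S^B$. For each non-empty finite $E\subseteq G$, set
\[U_E=\bigcap_{e\in E}eVe^{-1}.\]
These sets are symmetric and contain $1$, and the family is closed under conjugation and finite intersection. Lemma \ref{lem:tripod} with $n=2B$ provides $F$ with $U_F^2\subseteq V$, and therefore $U_{EF}^2\subseteq U_E$ for every $E$. Thus the sets $U_E$ form a base of identity neighbourhoods for a group topology on $G$.

We claim that the precompact sets are exactly the bounded sets. A precompact set is covered by finitely many translates of $V$, so is bounded. Conversely, let $T$ be bounded and fix $E$. For each $e\in E$, the bounded set $Te$ is covered by finitely many left translates of $S$. We can therefore split $T$ into finitely many classes so that, for $g,h$ in the same class and each $e\in E$, the elements $ge$ and $he$ lie in a common left translate of $S$. Then $e^{-1}g^{-1}he\in S^2\subseteq V$ for all $e\in E$, that is, $h\in gU_E$. This proves the claim.

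In particular $V$ is precompact, and Theorem \ref{thm:weil} gives the required map $G\to\hat G$.
\end{proof}

An isometric action of a locally compact group on a proper geodesic space is \emph{geometric} if it is continuous, proper and cocompact. Cayley graphs of locally compact groups are taken with respect to a compact generating neighbourhood of the identity.

\begin{lem}\label{lem:transfer}
Let $\rho:G\to\hat G$ be a topological completion of a cobounded quasi-action on a geodesic space $X$. Then $\hat G$ is compactly generated. If $Y$ is a Cayley graph of $\hat G$, or a space on which $\hat G$ acts geometrically, then $G\qa X$ is quasi-conjugate to the action of $G$ on $Y$ through $\rho$.
\end{lem}
\begin{proof}
Let $S$ be a bounded generating set of $G$, and let $\hat S$ be a compact symmetric identity neighbourhood containing $\rho(S)$. By density $\hat G=\rho(G)\hat S$, so $\hat S$ generates $\hat G$ and $G$ acts coboundedly on $Y$. For either kind of $Y$, a subset of $\hat G$ has bounded orbits exactly when it is relatively compact. Now apply Corollary \ref{cor:bounded}.
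\end{proof}

\section{Quasi-actions on hyperbolic spaces}\label{sec:hyp}
It remains to find a space on which the completion acts geometrically. We use two classical results.
\begin{itemize}
\item A totally disconnected locally compact group has a compact open subgroup (van Dantzig). If it is compactly generated, it therefore acts geometrically on a connected locally finite graph, its Cayley--Abels graph \cite[\S 2.E]{CdlH}.
\item A connected locally compact group has a largest compact normal subgroup, and the quotient by this subgroup is a Lie group (Gleason--Yamabe) \cite[Chapter IV]{MZ}.
\end{itemize}
The following proposition is known \cite{MMS}, \cite[Proposition 5.10]{CCMT}. We include the standard Lie-theoretic argument, with Lemma \ref{lem:tripod} supplying the geometry.

\begin{prop}\label{prop:general}
Let $H$ be a compactly generated locally compact group whose Cayley graph $Y$ is quasi-isometric to a proper non-elementary hyperbolic space. If $H$ fixes no point of $\partial Y$, then $H$ acts geometrically on a rank one symmetric space of non-compact type or on a connected locally finite graph.
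\end{prop}
\begin{proof}
By Lemma \ref{lem:tripod} with $N=H$, all compact normal subgroups of $H$ lie in one ball. The product of two such subgroups is another, so the closure of their union is the largest one. After dividing by it, we may assume $H$ has no non-trivial compact normal subgroup.

We claim that every non-trivial normal subgroup $N$ has trivial centraliser. As $N$ is unbounded and $Y$ is quasi-isometric to a proper hyperbolic space, the limit set of $N$ in $\partial Y$ is non-empty. It is $H$-invariant, since $hN=Nh$ is at finite Hausdorff distance from $N$. By hypothesis it is not a single point. Nor is it a pair $\{\xi,\eta\}$, for then $(\xi|\eta)_h$ would be independent of $h\in H$, whereas it tends to infinity as $h$ approaches a third boundary point. By Lemma \ref{lem:tripod}, the centraliser of $N$ is bounded. Being closed and normal, it is trivial, as claimed. In particular, $H$ has no non-trivial abelian normal subgroup.

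If the identity component $H^\circ$ is trivial, use a Cayley--Abels graph. Suppose it is not. The largest compact normal subgroup of $H^\circ$ is normal in $H$, hence trivial, so $H^\circ$ is a Lie group. Its centre is trivial by the claim. So is its solvable radical, since otherwise the last non-trivial term of the derived series of the radical would be abelian and normal in $H$. Thus $H^\circ$ is a centre-free semisimple Lie group without compact factors. Let $M$ be its symmetric space.

The Lie group $\Aut(H^\circ)$ acts geometrically on $M$, and the inner automorphisms form an open subgroup of finite index. Conjugation defines a continuous homomorphism $H\to\Aut(H^\circ)$, which is injective by the claim and maps $H^\circ$ isomorphically onto this open subgroup. It therefore identifies $H$ with an open subgroup of finite index, and $H$ acts geometrically on $M$. Finally, $M$ is quasi-isometric to $Y$, so it contains no flat plane and has rank one.
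\end{proof}

A \emph{millefeuille space} is the fibre product, over Busemann functions, of a simply connected homogeneous negatively curved manifold and a regular locally finite tree; see \cite[\S 7]{CCMT}. It is \emph{pure} if neither factor is a line.

\begin{thm}[{\cite[Theorem 7.3]{CCMT}}]\label{thm:focal}
Let $H$ be a compactly generated locally compact group whose Cayley graph $Y$ is non-elementary hyperbolic. If $H$ fixes a point of $\partial Y$, then $H$ acts geometrically on a simply connected homogeneous negatively curved manifold of dimension at least two, on a pure millefeuille space, or on a regular tree of finite valency at least three.
\end{thm}

\begin{thm}\label{thm:trichotomy}
\trichotomy
\end{thm}
\begin{proof}
Let $\hat G$ be the completion given by Theorem \ref{thm:completion}, and let $Y$ be its Cayley graph. By Lemma \ref{lem:transfer} there is a quasi-conjugacy $X\to Y$. Hence $\hat G$ satisfies the hypotheses of either Proposition \ref{prop:general} or Theorem \ref{thm:focal}, and acts geometrically on a space in the list. By Lemma \ref{lem:transfer} again, $G\qa X$ is quasi-conjugate to the action of $G$ on this space. That action is cobounded and the space is proper, so the action is cocompact.

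The quasi-conjugacy $X\to Y$ identifies $\partial X$ with $\partial Y$ equivariantly. Thus if $G$ fixes no point of $\partial X$, then $\hat G$ fixes no point of $\partial Y$, and it is Proposition \ref{prop:general} that applies.
\end{proof}

\section{Groups quasi-isometric to \texorpdfstring{$\bbZ$}{Z}-by-hyperbolic groups}\label{sec:cent}
In this section $G$ is finitely generated. Distances, neighbourhoods and the length $|g|$ refer to a fixed finite generating set $\Sigma$.

\subsection{Coarsely invariant rays}
We look for infinitely many points of the ray that are moved a bounded distance by all the generators at once. A generator changes word length by at most one, so we look at places where the ray makes definite progress away from the identity. A similar selection of scales is used in the study of groups of linear growth \cite{WvdD}. The last step of the proof, which compares conjugates, is familiar from $\mathrm{CAT}(0)$ groups; see for instance \cite{swenson}.

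\begin{thm}\label{thm:ray}
\raythm
\end{thm}
\begin{proof}
Let $c:\bbN=\{0,1,\dots\}\to G$ be the ray, and choose $K\geq1$ with
\[K^{-1}|t-u|-K\leq d(c(t),c(u))\leq K|t-u|.\]
For each $s\in\Sigma$, choose $\phi_s:\bbN\to\bbN$ so that $c\circ\phi_s$ is at bounded distance from $sc$. As $c$ is a quasi-isometric embedding and $\Sigma$ is finite, one constant $C\geq1$ bounds all of
\[d(sc(t),c(\phi_s(t))),\qquad \phi_s(0),\qquad |\phi_s(t+1)-\phi_s(t)|,\qquad|\phi_{s^{-1}}(\phi_s(t))-t|.\]
Define
\[m(t)=\max_{u\leq t}|c(u)|.\]
This function is non-decreasing and $K$-Lipschitz, and $m(t)\geq t/K-K-|c(0)|$.

We first show that each $\phi_s$ almost preserves $m$. The sequence $\phi_s(0),\dots,\phi_s(t)$ starts in $[0,C]$ and has steps of size at most $C$. Hence every $v\leq\phi_s(t)$ is within $C$ of $\phi_s(u)$ for some $u\leq t$, and so
\[|c(v)|\leq KC+C+|sc(u)|\leq KC+C+1+m(t).\]
Thus $m(\phi_s(t))\leq m(t)+KC+C+1$. Applying this also to $s^{-1}$ at the point $\phi_s(t)$, and using that $m$ is $K$-Lipschitz, we obtain
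\begin{equation}\label{eq:m}
|m(\phi_s(t))-m(t)|\leq E\qquad\text{for all } s\in\Sigma,\ t\in\bbN,
\end{equation}
where $E=2KC+C+1$.

Now consider the intervals
\[I_k=\{t\in\bbN\mid 3kE\leq m(t)<3(k+1)E\}.\]
The lower bound on $m$ gives $|I_0|+\dots+|I_{k-1}|\leq 3KEk+O(1)$. Hence $|I_k|\leq4KE$ for infinitely many $k$. For each large such $k$, let $t_k$ be the least $t$ with $m(t)\geq(3k+1)E$, and put $x_k=c(t_k)$. Since $K\leq E$, we have $m(t_k)<(3k+2)E$. By \eqref{eq:m}, both $t_k$ and $\phi_s(t_k)$ lie in $I_k$. Therefore
\[|x_k^{-1}sx_k|=d(x_k,sx_k)\leq 4K^2E+C\qquad\text{for all } s\in\Sigma.\]

The tuple $(x_k^{-1}sx_k)_{s\in\Sigma}$ thus takes only finitely many values, so it is constant on an infinite set of indices. For $k$ and $l$ in this set, $x_kx_l^{-1}$ commutes with every generator. Fixing $l$ and letting $k\to\infty$ gives infinitely many central elements, since $|x_k|\to\infty$.
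\end{proof}

\begin{rem}
The ray must be undistorted. In $\langle a,b\mid bab^{-1}=a^2\rangle$, which has trivial centre, the set $\{a^t\mid t\in\bbN\}$ is at finite Hausdorff distance from each of its translates.
\end{rem}

\subsection{Proof of Theorem \ref{A}}
We use the following case of a theorem of Kapovich--Kleiner--Leeb.

\begin{thm}[{\cite[Theorem B]{KKL}}]\label{thm:kkl}
Let $Q$ be a proper non-elementary hyperbolic space with cocompact isometry group, and let $\pi:\bbR\times Q\to Q$ be the projection. Given $K,A$, there are $K',A'$ such that for each $(K,A)$-quasi-isometry $\psi$ of $\bbR\times Q$, some $(K',A')$-quasi-isometry $\psi'$ of $Q$ satisfies $d(\pi\psi(x),\psi'\pi(x))\leq A'$ for all $x$.
\end{thm}

\begin{thm}\label{thm:product}
Let $Q$ be as in Theorem \ref{thm:kkl}, and let $G$ be a finitely generated group quasi-isometric to $\bbR\times Q$. Then $G$ has an infinite cyclic normal subgroup $H$ such that $G/H$ is quasi-isometric to $Q$.
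\end{thm}
\begin{proof}
Let $f:G\to\bbR\times Q$ be a quasi-isometry with coarse inverse $\bar f$, and put $p=\pi f$ and $o=p(1)$. Apply Theorem \ref{thm:kkl} to the maps $x\mapsto f(g\bar f(x))$. We obtain uniform quasi-isometries $q\mapsto g\cdot q$ of $Q$ with
\[\sup_{g,h\in G}d(p(gh),g\cdot p(h))<\infty.\]
Since $p(G)$ is coarsely dense, these form a cobounded quasi-action, and $g\mapsto g\cdot o$ is at bounded distance from $p$. To avoid confusion with the word metric, we call the bounded sets of this quasi-action \emph{$Q$-bounded}. Let $L$ be the image of the quasi-geodesic $c:\bbZ\to G$ given by $c(t)=\bar f(t,o)$. Then
\begin{equation}\label{eq:L}
T\subseteq G\text{ is $Q$-bounded}\iff T\text{ lies in a finite neighbourhood of }L.
\end{equation}

\smallskip\noindent\emph{Step 1: an infinite centre.}
For each $g\in G$, the set $gL$ is $Q$-bounded. By \eqref{eq:L}, $gc$ is at bounded distance from $c\circ\phi$ for some quasi-isometric embedding $\phi:\bbZ\to\bbZ$. Any such $\phi$ is a quasi-isometry that either preserves or exchanges the two ends. Hence $G$ permutes the two rays $c(\bbN)$ and $c(-\bbN)$ up to finite Hausdorff distance. Let $G^+$ be the kernel of this permutation action, which has index at most two. Moving $c$ a bounded distance, we may assume $1\in L\subseteq G^+$.

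By Theorem \ref{thm:ray}, the centre $\Lambda$ of $G^+$ is infinite. If $S$ is given by Lemma \ref{lem:MS} for $G\qa Q$, then $G^+$ is coarsely dense in the non-elementary hyperbolic graph $\Cay(G,S)$. Lemma \ref{lem:tripod} with $N=G^+$ therefore shows that $\Lambda$ is $Q$-bounded.

\smallskip\noindent\emph{Step 2: a cyclic subgroup close to $L$.}
This step is the usual argument that a group quasi-isometric to $\bbZ$ is virtually cyclic. The set $Y=\Lambda L$ is $Q$-bounded and contains both $\Lambda$ and $L$. By \eqref{eq:L} it is at finite Hausdorff distance from $L$, so there is a quasi-isometry $\tau:Y\to\bbR$. The group $\Lambda$ acts isometrically on $Y$ and fixes both ends.

An end-preserving $(K,A)$-quasi-isometry of $\bbR$ preserves the order of any two points whose distance exceeds a constant depending only on $K$ and $A$. Hence there is an $R$ such that, for $x,y\in Y$ with $d(x,y)\geq R$, the numbers $\tau(\lambda y)-\tau(\lambda x)$ with $\lambda\in\Lambda$ are non-zero and all have the same sign. As $\Lambda$ is infinite, it contains an element $z$ with $|z|\geq R$. Taking $x=1$ and $y=z$, we see that the sequence $(\tau(z^k))_{k\in\bbZ}$ is strictly monotone, so $z$ has infinite order. The sequence has bounded gaps, and it is unbounded in both directions because balls in $G$ are finite. Thus $\langle z\rangle$ is coarsely dense in $Y$.

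\smallskip\noindent\emph{Step 3: the quotient.}
Since $\Lambda\subseteq Y$, the subgroup $\langle z\rangle$ has finite index $n$ in the abelian group $\Lambda$. Put $H=\{\lambda^n\mid\lambda\in\Lambda\}$. Then $\langle z^n\rangle\leq H\leq\langle z\rangle$, so $H$ is infinite cyclic and at finite Hausdorff distance from $L$. It is characteristic in $G^+$, hence normal in $G$. By \eqref{eq:L}, a subset of $G$ is $Q$-bounded exactly when it has finite image in $G/H$. Corollary \ref{cor:bounded}, applied to $G\qa Q$ and to the action of $G$ on a Cayley graph of $G/H$, shows that $G/H$ is quasi-isometric to $Q$.
\end{proof}

\begin{cor}\label{cor:zbyhyp}
If a finitely generated group $G$ is quasi-isometric to a $\bbZ$-by-hyperbolic group $\Gamma$, then $G$ is $\bbZ$-by-hyperbolic, and the two hyperbolic quotients are quasi-isometric.
\end{cor}
\begin{proof}
A subgroup of index at most two in $\Gamma$ is a central extension of a non-elementary hyperbolic group $Q$ by $\bbZ$. Every central extension of a hyperbolic group by $\bbZ$ is defined by a bounded cocycle \cite{NR}, and a central extension defined by a bounded cocycle is quasi-isometric to the direct product \cite{gersten}. Hence $G$ is quasi-isometric to $\bbR\times Q$. Theorem \ref{thm:product}, applied to a Cayley graph of $Q$, gives an infinite cyclic normal subgroup $H$ of $G$ with $G/H$ quasi-isometric to $Q$. In particular, $G/H$ is non-elementary hyperbolic.
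\end{proof}

\end{document}
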